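\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Cg}{Cg}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Ac}{\alg A^{\!*}}

\title{Hom-Sets of Polynomial Size via Neutral Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barto and Mottet proved that a finite algebra $\alg A$ admits only polynomially
many homomorphisms from finite algebras if, and only if, none of its subalgebras
has a nontrivial strongly abelian congruence. Their proof relies on the
classification of minimal algebras and on further structure theorems of tame
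congruence theory. We give a short proof from first principles. It rests on a
counting argument that applies to every finite binary operation with a neutral
element. The proof gives the explicit bound $2^{|A|}n^{|A|^3}$ on the number of
homomorphisms from an $n$-element algebra, and enumeration in polynomial time
follows directly from this bound.
\end{abstract}

\maketitle

\section{Introduction}

A homomorphism from a finite group to a fixed finite group has a short
description: its values on logarithmically many generators. A homomorphism from a
finite semilattice to the semilattice $(\{0,1\},\min)$ has one too, of a different
kind: the meet of all the elements that it sends to $1$, if there are any. In both
cases the number of homomorphisms is polynomial in the size of the domain, and in
both cases the target has a neutral element. We show that the two arguments can be
combined into one that needs only a neutral element, and that this accounts for
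all finite algebras with polynomially many homomorphisms.

For a finite algebra $\alg A$ in an arbitrary signature, let $c_{\alg A}(n)$ be
the largest number of homomorphisms $\alg X\to\alg A$, over all algebras $\alg X$
of that signature with at most $n$ elements. Our aim is a simple proof of the
following theorem.

\begin{theorem}[Barto and Mottet \cite{BM}]\label{thm:main}
For every finite algebra $\alg A$, the following are equivalent.
\begin{enumerate}
\item\label{it:poly} $c_{\alg A}(n)\in O(n^k)$ for some integer $k$.
\item\label{it:nosa} No subalgebra of $\alg A$ has a nontrivial strongly abelian
congruence.
\end{enumerate}
\end{theorem}

Strongly abelian congruences, which go back to McKenzie~\cite{McK}, are defined in
Section~\ref{sec:basics}. The implication from (\ref{it:poly}) to (\ref{it:nosa})
is the easy one, and Section~\ref{sec:nonmember} reproduces its proof
from~\cite{BM}. Our contribution is the proof of the converse in
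Section~\ref{sec:member}, which has two ingredients. First, if there is no
nontrivial strongly abelian congruence, then any two elements can be mapped into a
subset carrying a binary operation with a neutral element, so that exactly one of
them is sent to the neutral element (Proposition~\ref{prop:neutral}). Second, for
any such operation, the preimage of the neutral element under a homomorphism has
only polynomially many possibilities (Proposition~\ref{prop:count}). A bounded
number of these preimages then determines the homomorphism.
Section~\ref{sec:conclusion} collects the quantitative and algorithmic refinements.

The proofs use only the basic definitions of universal algebra and do not depend
on any result of the papers discussed below.

\subsection{Constraint satisfaction problems}

The question answered by Theorem~\ref{thm:main} was raised by Barto, DeMeo, and
Mottet~\cite{BDM} in their study of constraint satisfaction over structures with
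both operations and relations. If the homomorphisms to $\alg A$ can be listed in
polynomial time, then the existence of a homomorphism to any finite-signature
expansion of $\alg A$ can be decided in polynomial time. For this reason, the proof
in~\cite{BM} constructs an enumeration algorithm along with the bound. We only
count, and observe afterwards that any polynomial bound yields an algorithm
(Proposition~\ref{prop:enum}).

\subsection{Related work}

Partial results toward Theorem~\ref{thm:main} appear in~\cite{BDM}, and the only
full proof we know of is the original one~\cite{BM}. It uses P\'alfy's
classification of minimal algebras~\cite{Palfy}, the five types of tame congruence
theory and a theorem on omitting type~1~\cite{HM}, and the structure of bodies and
tails of minimal sets~\cite{HM,Kiss}. These are combined, through a calculus of
``tractable pieces'', in an induction along a chain of congruences and then in a
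second, double induction on sizes of subsets. The authors suggest looking for a
more direct argument \cite[end of Section~4]{BM}. The proof below needs none of
the tools just listed.

Several of our ideas are borrowed. Passing to surjective homomorphisms, adding
constants, and separating elements by unary operations all come
from~\cite{BDM,BM}. Proposition~\ref{prop:neutral} is tame congruence theory in
spirit and is close to Theorems~5.6 and~7.2 of Hobby and McKenzie~\cite{HM}. Its
direct proof uses their idea of a smallest image, adapts their reduction to an
operation of two variables, and ends with the principal isotopy trick from
quasigroup theory~\cite{Albert}. The step that appears to be new is
Proposition~\ref{prop:count}. Its two halves generalize the semilattice and group
arguments of \cite[Section~2.4]{BM}. Since it assumes nothing about the operation
except a neutral element, there is no need to find out which type of local
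structure we are in.

\section{Basics}\label{sec:basics}

We use the standard notions of term operation, subalgebra, power, and congruence;
see, e.g.,~\cite{BS}. Universes are nonempty. The function $c^s_{\alg A}(n)$ is
defined like $c_{\alg A}(n)$, but counts only surjective homomorphisms. The image
of a homomorphism is a subalgebra, so for every subalgebra $\alg B\le\alg A$,
\begin{equation}\label{eq:surj}
c^s_{\alg B}(n)\le c_{\alg A}(n)\le\sum_{\alg C\le\alg A}c^s_{\alg C}(n).
\end{equation}

\subsection{Terms and congruences}

We write $\Clo_k(\alg A)$ for the set of $k$-ary term operations of $\alg A$, and
$\Ac$ for $\alg A$ expanded by all constants. The two algebras have the same
congruences. Operations act on tuples coordinatewise, and $\bar u$ denotes a
constant tuple with value $u$. A subuniverse of a power $\alg A^I$ that contains
all constant tuples is closed under all term operations of $\Ac$.

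A congruence is \emph{nontrivial} if it is not the equality relation, and
\emph{minimal} if it is minimal among the nontrivial ones. The congruence generated
by $(a,b)$ is denoted $\Cg(a,b)$. Note that a minimal congruence is generated by
each of its pairs of distinct elements. An \emph{$ab$-edge} is a set
$\{r(a),r(b)\}$ with $r\in\Clo_1(\Ac)$. The following is Mal'cev's classical
description of $\Cg(a,b)$.

\begin{lemma}\label{lem:edges}
The classes of $\Cg(a,b)$ are the connected components of the graph of $ab$-edges.
Consequently, if a mapping $\varphi$ defined on $A$ is not constant on some class
of $\Cg(a,b)$, then $\varphi(r(a))\ne\varphi(r(b))$ for some $r\in\Clo_1(\Ac)$.
\end{lemma}

\begin{proof}
Connectivity is an equivalence relation that contains $(a,b)$ and is contained in
$\Cg(a,b)$. It is preserved by $\Clo_1(\Ac)$ and hence, changing one argument at a
time, by all operations of $\alg A$. So it equals $\Cg(a,b)$. A mapping that is
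constant on every edge is constant on every component.
\end{proof}

\subsection{Strongly abelian congruences}

\begin{definition}
A congruence $\alpha$ of $\alg A$ is \emph{strongly abelian} if
\[
t(x_1,x_2,\dots,x_k)=t(y_1,y_2,\dots,y_k)
\quad\text{implies}\quad
t(x_1,z_2,\dots,z_k)=t(y_1,z_2,\dots,z_k)
\]
whenever $t\in\Clo_k(\alg A)$, $(x_i,y_i)\in\alpha$ for $1\le i\le k$, and
$(y_i,z_i)\in\alpha$ for $2\le i\le k$.
\end{definition}

Allowing $t\in\Clo_k(\Ac)$ gives the same notion, because a constant can be treated
as an extra variable with $x_i=y_i=z_i$. It helps to picture $t$ as a table. Fix
$\alpha$-classes $C,C_2,\dots,C_k$ and put $D=C_2\times\dots\times C_k$. The
\emph{row} of $u\in C$ is the mapping
\[
t_u\colon D\to A,\qquad t_u(z)=t(u,z).
\]
Then $\alpha$ is strongly abelian if, and only if, in every such table
\emph{two rows whose images intersect are equal}.

\section{Non-membership}\label{sec:nonmember}

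The following construction is that of the $ab$-free algebras of
\cite[Section~3.1]{BM}.

\begin{proposition}\label{prop:lower}
If a finite algebra $\alg A$ has a nontrivial strongly abelian congruence, then
$c^s_{\alg A}(n)\in2^{\Omega(n^{1/k})}$, where $k=\lfloor\log_2|A|\rfloor$.
\end{proposition}

\begin{proof}
Let $a\ne b$ lie in one class of such a congruence, let $m=|A|$, and let $N\ge k$.
The restrictions to $\{a,b\}^N$ of the operations in $\Clo_N(\Ac)$ form a
subalgebra $\alg F$ of $\alg A^{\{a,b\}^N}$. Evaluation at a point of $\{a,b\}^N$
is a homomorphism $\alg F\to\alg A$. These $2^N$ homomorphisms are surjective
because $F$ contains the constants, and distinct because it contains the
projections.

Suppose that the restriction $s\in F$ of $t\in\Clo_N(\Ac)$ depends on the first
coordinate. Then the rows $t_a$ and $t_b$, taken over the class of $a$, differ and
so have disjoint images. Thus $s(x)\ne s(y)$ whenever $x_1\ne y_1$. The same holds
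for every coordinate on which $s$ depends. If there are $\ell$ such coordinates,
then $s$ takes at least $2^\ell$ values, so $\ell\le k$. Hence
$|F|\le\binom Nk m^{2^k}\le m^mN^k$. For large $n$, taking
$N=\lfloor(n/m^m)^{1/k}\rfloor$ gives $c^s_{\alg A}(n)\ge2^N$.
\end{proof}

\section{Membership}\label{sec:member}

We prove the two ingredients in Sections~\ref{subsec:neutral}
and~\ref{subsec:count}, which are independent of each other, and combine them in
Section~\ref{subsec:upper}.

\subsection{Finding neutral elements}\label{subsec:neutral}

\begin{proposition}\label{prop:neutral}
Let $\alg A$ be a finite algebra with no nontrivial strongly abelian congruence,
and let $c,d\in A$ be distinct. There are a set $U\subseteq A$, an element
$1\in U$, and operations ${\cdot}\in\Clo_2(\Ac)$ and $g\in\Clo_1(\Ac)$ such that
\begin{enumerate}
\item $U$ is closed under $\cdot$, and $1\cdot u=u\cdot1=u$ for all $u\in U$;
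\item $g(A)\subseteq U$, and exactly one of $g(c)$, $g(d)$ is equal to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The set $U$.}
Let $\alpha\subseteq\Cg(c,d)$ be a minimal congruence. Among the operations in
$\Clo_1(\Ac)$ that are not constant on some $\alpha$-class (the identity is one),
choose $e$ with $|e(A)|$ smallest, and put $U=e(A)$. Let $a\ne b$ be the images
under $e$ of two $\alpha$-related elements. Then $a,b\in U$ and $\alpha=\Cg(a,b)$.
Moreover,
\begin{equation}\label{eq:perm}
\text{if $r\in\Clo_1(\Ac)$, $r(A)\subseteq U$, and $r(a)\ne r(b)$, then $r$
permutes $U$.}
\end{equation}
Indeed, $r\circ e$ is not constant on some $\alpha$-class, so its image
$r(U)\subseteq U$ has at least $|U|$ elements.

\smallskip
\emph{A table with values in $U$.}
As $\alpha$ is not strongly abelian, some table $t\colon C\times D\to A$ has two
different rows whose images intersect. Take a point of $D$ at which these rows
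differ. Their two values there are $\alpha$-related, so they generate $\alpha$. By
Lemma~\ref{lem:edges} with $\varphi=e$, they remain distinct after applying
$e\circ r$ for some $r\in\Clo_1(\Ac)$. Replace $t$ by $e\circ r\circ t$. Now
$t\in\Clo_k(\Ac)$ takes all its values in $U$, and the two rows are still different
and still have intersecting images. In particular, they are not both constant.

\smallskip
\emph{Reduction to two variables.}
Call two elements of $C$ equivalent if their rows are equal or are both constant.
This is an equivalence relation, and we have just found two inequivalent elements.
Since $C$ is connected by $ab$-edges, some $ab$-edge $\{u,v\}\subseteq C$ has
inequivalent ends. That is, $t_u\ne t_v$, and $t_u,t_v$ are not both constant.

Any two points of $D=C_2\times\dots\times C_k$ are joined by a walk in which each
step changes one coordinate along an $ab$-edge. Start at a point where $t_u$ and
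$t_v$ differ, and walk until one of them changes its value for the first time, say
in the step from $z$ to $z'$, which changes coordinate $\ell$. After swapping $u$
and $v$ if necessary, we have
\begin{equation}\label{eq:corner}
t_u(z)\ne t_v(z)\qquad\text{and}\qquad t_u(z)\ne t_u(z').
\end{equation}
Write $\{u,v\}=\{r_1(a),r_1(b)\}$ and $\{z_\ell,z'_\ell\}=\{r_2(a),r_2(b)\}$ with
$r_1,r_2\in\Clo_1(\Ac)$. Let $p,q\in\{a,b\}$ satisfy $r_1(p)=u$ and
$r_2(q)=z_\ell$, and define
\[
f(x,y)=t\bigl(r_1(x),z_2,\dots,z_{\ell-1},r_2(y),z_{\ell+1},\dots,z_k\bigr),
\qquad \rho(x)=f(x,q),\qquad \lambda(y)=f(p,y).
\]
The inequalities (\ref{eq:corner}) say that $\rho(a)\ne\rho(b)$ and
$\lambda(a)\ne\lambda(b)$. By (\ref{eq:perm}), both $\rho$ and $\lambda$ permute $U$.

\smallskip
\emph{The neutral element.}
Since $U$ is finite, there are iterates $\rho',\lambda'\in\Clo_1(\Ac)$ of
$\rho,\lambda$ that are inverse to them on $U$. Put
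\[
x\cdot y=f(\rho'(x),\lambda'(y)),\qquad 1=f(p,q)=\rho(p)=\lambda(q).
\]
All values of $\cdot$ lie in $U$. As $\rho'(1)=p$ and $\lambda'(1)=q$, every
$x\in U$ satisfies $x\cdot1=\rho(\rho'(x))=x$ and
$1\cdot x=\lambda(\lambda'(x))=x$. This proves (1).

Finally, exactly one of $\rho(a),\rho(b)$ equals $1$, and $(a,b)\in\Cg(c,d)$. Apply
Lemma~\ref{lem:edges} to $\Cg(c,d)$ and the indicator function of $\rho^{-1}(1)$.
It gives $r\in\Clo_1(\Ac)$ such that exactly one of $\rho(r(c)),\rho(r(d))$ equals
$1$. So $g=\rho\circ r$ satisfies (2).
\end{proof}

\subsection{Counting kernels}\label{subsec:count}

The operation in the next statement need not be associative, commutative, or
cancellative.

\begin{proposition}\label{prop:count}
Let $\cdot$ be a binary operation with neutral element $1$ on a finite set $U$. Let
$I$ be a finite nonempty set, and let $R\subseteq U^I$ be closed under $\cdot$ and
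contain all constant tuples. Then there are at most $|R|^{2|U|}$ different sets
among the \emph{kernels}
\[
K_i=\{x\in R\mid x_i=1\},\qquad i\in I.
\]
\end{proposition}

\begin{proof}
Let $P$ be the set of those $u\in U$ for which $v\mapsto u\cdot v$ is a permutation
of $U$, and let
\[
S_i=\{x\in R\mid x_i\in P\}.
\]
Since $1\in P$, we have $K_i\subseteq S_i$. We show that there are at most
$|R|^{|U|}$ different sets $S_i$, and that each of them occurs with at most
$|R|^{\log_2|U|}$ different kernels. The product of these bounds is at most
$|R|^{2|U|}$.

\smallskip
\emph{The semilattice step.}
Given $i$, let $w\colon R\to R$ be the composition, in any order, of all the
mappings $y\mapsto x\cdot y$ with $x\in S_i$. On each coordinate $j\in I$ it acts
by a mapping $w_j\colon U\to U$, namely the composition of the mappings
$v\mapsto x_j\cdot v$. A composition of self-maps of a finite set is a permutation
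exactly when every factor is. Therefore $w_j$ is a permutation if, and only if,
$S_i\subseteq S_j$, and so
\[
S_i=\bigcap\{S_j\mid j\in I,\ w_j\text{ is a permutation}\}.
\]
All the $w_j$, and hence $S_i$, can be read off from the $|U|$ elements
$w(\bar u)\in R$, $u\in U$. So there are at most $|R|^{|U|}$ different sets $S_i$.

\smallskip
\emph{The group step.}
Fix one of these sets, $S$, and consider nonempty sets $J\subseteq I$ such that
$S_j=S$ for all $j\in J$. Each $x\in S$ induces a permutation
$y\mapsto x|_J\cdot y$ of $U^J$. Let $O_J$ be the orbit of $\bar1$ under the group
generated by these permutations. It contains $x|_J=x|_J\cdot\bar1$ for every
$x\in S$. As the group is finite, its elements are products of generators. Hence
$O_J$ consists of restrictions of elements of $R$, and $|O_J|\le|R|$.

For nonempty $J'\subseteq J$, restriction is a surjection $O_J\to O_{J'}$ that
commutes with the generators. The group thus permutes the fibers of this surjection
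transitively, so they all have the same size. In particular,
\begin{equation}\label{eq:half}
\text{if the restriction $O_J\to O_{J'}$ is not injective, then }
|O_{J'}|\le|O_J|/2.
\end{equation}

We prove by induction on $|J|$ that there are at most $|O_J|^{\log_2|U|}$ different
kernels $K_j$ with $j\in J$. This is clear if they are all equal. Otherwise, take
$x$ that belongs to one of them but not to another. Then $x\in S$, and $x|_J$ is
not constant. The sets $J_u=\{j\in J\mid x_j=u\}$, $u\in U$, therefore partition
$J$ into proper subsets. If $J_u$ is nonempty, then $u\in P$ because $x\in S$, and
so $\bar u\in S$. Thus $x|_J$ and $\bar u|_J$ are two distinct elements of $O_J$
with the same restriction to $J_u$, and (\ref{eq:half}) gives
$|O_{J_u}|\le|O_J|/2$. By the induction hypothesis, the number of different kernels
$K_j$ with $j\in J$ is at most
\[
|U|\,\bigl(|O_J|/2\bigr)^{\log_2|U|}=|O_J|^{\log_2|U|}.
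\]
Taking $J=\{j\in I\mid S_j=S\}$ finishes the proof.
\end{proof}

\subsection{Polynomial upper bound}\label{subsec:upper}

\begin{theorem}\label{thm:upper}
If an algebra $\alg A$ with $m$ elements has no nontrivial strongly abelian
congruence, then $c^s_{\alg A}(n)\le n^{m^3}$.
\end{theorem}

\begin{proof}
Let $|X|\le n$. Every surjective homomorphism $h\colon\alg X\to\alg A$ satisfies
$h\circ\sigma=\mathrm{id}_A$ for one of the at most $n^m$ mappings
$\sigma\colon A\to X$. Fix $\sigma$, and let $I$ be the set of homomorphisms with
this property, which we may assume to be nonempty. Let $R$ be the image of the
homomorphism
\[
\alg X\to\alg A^I,\qquad x\mapsto(h(x))_{h\in I}.
\]
Then $|R|\le n$. Since $\sigma(a)$ is sent to $\bar a$, the subuniverse $R$
contains all constant tuples, and so it is closed under the term operations of $\Ac$.

For each two-element set $\{c,d\}\subseteq A$, fix $U$, $1$, $\cdot$, and $g$ as in
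Proposition~\ref{prop:neutral}. By Proposition~\ref{prop:count}, applied to
$R\cap U^I$, the set
\[
K^{cd}_h=\{y\in R\cap U^I\mid y_h=1\}
\]
takes at most $n^{2m}$ values as $h$ ranges over $I$.

These $\binom m2$ sets together determine $h$. Indeed, if $h\ne h'$, then some
$y\in R$ has $c=y_h\ne y_{h'}=d$. With the $g$ chosen for $\{c,d\}$, the tuple
$g(y)$ lies in $R\cap U^I$ and belongs to exactly one of $K^{cd}_h$ and
$K^{cd}_{h'}$. Hence $|I|\le n^{2m\binom m2}=n^{m^3-m^2}$. Summing over $\sigma$
gives at most $n^{m^3-m^2+m}\le n^{m^3}$ surjective homomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (\ref{it:nosa}) holds, then Theorem~\ref{thm:upper} applies to every subalgebra
of $\alg A$, and (\ref{eq:surj}) gives $c_{\alg A}(n)\le2^{|A|}n^{|A|^3}$. If a
subalgebra $\alg B$ violates (\ref{it:nosa}), then $c_{\alg A}\ge c^s_{\alg B}$ is
superpolynomial by Proposition~\ref{prop:lower}.
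\end{proof}

\section{Conclusion}\label{sec:conclusion}

The algorithmic refinements in~\cite{BM} require no further algebra. The first uses
the familiar device of extending homomorphisms along a chain of substructures
(cf.~\cite{BDGM}).

\begin{proposition}\label{prop:enum}
Let $\alg A$ be a finite algebra of finite signature. If $c^s_{\alg A}$ is
polynomially bounded, then the surjective homomorphisms from an input algebra
$\alg X$ to $\alg A$ can be listed in polynomial time. The same holds for
$c_{\alg A}$ and all homomorphisms.
\end{proposition}

\begin{proof}
A mapping from a generating set of a subalgebra of $\alg X$ to $A$ has at most one
extension to a homomorphism on that subalgebra. To find it or rule it out in
polynomial time, close its graph under the basic operations of $\alg X\times\alg A$
and test whether the result is the graph of a mapping.

For each $\sigma\colon A\to X$, compute a chain
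$\alg X_0\le\dots\le\alg X_\ell=\alg X$, where $\alg X_0$ is generated by
$\sigma(A)$ and $\alg X_{i+1}$ is generated by $X_i$ and one new element. List the
homomorphisms $h\colon\alg X_i\to\alg A$ with $h\circ\sigma=\mathrm{id}_A$
successively for $i=0,\dots,\ell$. There is at most one for $i=0$, and each later
list is obtained from the previous one by trying all $|A|$ values for the new
element. Every list consists of surjective homomorphisms, so its length is at most
$c^s_{\alg A}(|X|)$. This proves the first claim. For the second, apply the first
to each subalgebra of $\alg A$, using (\ref{eq:surj}).
\end{proof}

As in~\cite{BM}, we say that the (surjective) homomorphisms to $\alg A$ are
\emph{efficiently enumerable} if those to some finite-signature reduct of $\alg A$
can be listed in polynomial time.

\begin{corollary}\label{cor:full}
Let $\alg A$ be an algebra with $m\ge2$ elements, and let $k=\lfloor\log_2m\rfloor$.
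\begin{enumerate}
\item If $\alg A$ has no nontrivial strongly abelian congruence, then
$c^s_{\alg A}(n)\le n^{m^3}$ and the surjective homomorphisms to $\alg A$ are
efficiently enumerable. Otherwise, $c^s_{\alg A}(n)\in2^{\Omega(n^{1/k})}$.
\item If no subalgebra of $\alg A$ has a nontrivial strongly abelian congruence,
then $c_{\alg A}(n)\le2^mn^{m^3}$ and the homomorphisms to $\alg A$ are efficiently
enumerable. Otherwise, $c_{\alg A}(n)\in2^{\Omega(n^{1/k})}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bounds follow from Theorem~\ref{thm:upper}, Proposition~\ref{prop:lower}, and
(\ref{eq:surj}). By Proposition~\ref{prop:enum}, it remains to see that each
hypothesis passes to some finite-signature reduct. There are finitely many pairs
$(B,\alpha)$ with $B\subseteq A$ and $\alpha$ an equivalence on $B$. If such a pair
is not a subuniverse with a strongly abelian congruence, then a single term
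witnesses this. Keep the finitely many symbols that occur in these witnesses.
\end{proof}

Proposition~\ref{prop:neutral} also gives the criterion behind the decision
procedure of \cite[Section~2.5]{BM}. Following~\cite{HM}, call a pair $(u,v)$ of
distinct elements a \emph{1-snag} if $f(u,v)=f(v,u)=u$ and $f(v,v)=v$ for some
$f\in\Clo_2(\Ac)$. A congruence containing a 1-snag is not strongly abelian, since
the rows $f_u$ and $f_v$ differ and both take the value $u$. On the other hand, in
Proposition~\ref{prop:neutral} the elements $g(c)$ and $g(d)$, suitably ordered,
form a 1-snag in $\Cg(c,d)$. Hence condition~(\ref{it:nosa}) of
Theorem~\ref{thm:main} holds if, and only if, for all $c\ne d$ the subalgebra
generated by $\{c,d\}$ has a 1-snag in its congruence generated by $(c,d)$. For
finite signatures this can be tested in polynomial time, because a pair $(u,v)$ of
distinct elements is a 1-snag exactly when $(u,u,v)$ is generated by $(u,v,v)$,
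$(v,u,v)$, and the constant triples.

We have kept the argument short rather than optimized the exponent $m^3$. In
general it cannot be lowered below $m-1$: the $m$-element chain with the operation
$\min$ satisfies condition~(\ref{it:nosa}) and admits $\binom{n+m-1}{m-1}$
homomorphisms from the $n$-element chain.

\begin{thebibliography}{9}

\bibitem{Albert}
A.~A. Albert, \emph{Quasigroups. I}, Trans. Amer. Math. Soc. \textbf{54} (1943),
507--519.

\bibitem{BDM}
L.~Barto, W.~DeMeo, and A.~Mottet, \emph{Constraint satisfaction problems over
finite structures}, Proceedings of LICS 2021; arXiv:2010.04958.

\bibitem{BM}
L.~Barto and A.~Mottet, \emph{Finite algebras with hom-sets of polynomial size},
arXiv:2307.06740 (2023).

\bibitem{BDGM}
A.~A. Bulatov, V.~Dalmau, M.~Grohe, and D.~Marx, \emph{Enumerating homomorphisms},
arXiv:0902.1256 (2009).

\bibitem{BS}
S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Graduate
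Texts in Mathematics 78, Springer, 1981.

\bibitem{HM}
D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras}, Contemporary
Mathematics 76, American Mathematical Society, 1988.

\bibitem{Kiss}
E.~W. Kiss, \emph{An easy way to minimal algebras}, Internat. J. Algebra Comput.
\textbf{7} (1997), 55--75.

\bibitem{McK}
R.~McKenzie, \emph{Finite forbidden lattices}, Universal Algebra and Lattice Theory
(Puebla, 1982), Lecture Notes in Mathematics 1004, Springer, 1983, 176--205.

\bibitem{Palfy}
P.~P. P\'alfy, \emph{Unary polynomials in algebras, I}, Algebra Universalis
\textbf{18} (1984), 262--273.

\end{thebibliography}

\end{document}
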